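\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}

\newcommand{\ex}{\mathbf{E}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\re}{\mathbf{e}}
\newcommand{\rf}{\mathbf{f}}
\newcommand{\bq}{\mathbf{q}}
\DeclareMathOperator{\pmt}{pm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{On the distribution of the number of perfect matchings in \\ cubic planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Noy, Requil\'e and Ru\'e found the expected number of perfect matchings in a random labelled bridgeless cubic planar graph, gave a lower bound for unlabelled graphs, and asked about concentration.
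We determine the limit law, for both labelled and unlabelled graphs.
The logarithm of the number of perfect matchings is asymptotically normal, and a typical graph has exponentially fewer perfect matchings than the expected number.
We also show that the expected number for unlabelled graphs with $2n$ vertices is asymptotically $b_u\gamma_u^{2n}$, where $\gamma_u>1.134$.
The main tool is a lemma for repairing ground states of the Ising model on a triangulation, which makes the free energy almost additive along an encoding by trees.
\end{abstract}

%----------------------------------------------------
\section{Introduction}
%----------------------------------------------------

Let $\pmt(G)$ denote the number of perfect matchings of a graph $G$.
When $G$ is cubic and bridgeless, $\pmt(G)$ is exponentially large.
This was conjectured by Lov\'asz and Plummer, proved for planar graphs by Chudnovsky and Seymour \cite{CS}, and proved in general by Esperet, Kardo\v{s}, King, Kr\'al' and Norine \cite{EKKKN}.
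The known bounds are very close to $1$ per vertex, and one would like to know what happens for most graphs.
For uniform cubic graphs, Bollob\'as and McKay \cite{BMcK} computed the first two moments, and the second is within a constant factor of the square of the first.

Let $X_n$ and $X_n^u$ be the numbers of perfect matchings in a uniformly random labelled, respectively unlabelled, simple bridgeless cubic \emph{planar} graph with $2n$ vertices.
The main theorem of Noy, Requil\'e and Ru\'e \cite{NRR} is that
$$
	\ex(X_n)\sim b\gamma^{2n}\quad\hbox{with }\gamma\approx1.14196,\qquad\hbox{and}\qquad \ex(X_n^u)\ge 1.119^{2n}.
$$
(The constants computed in \cite{NRR} are rates per vertex, which is why we write the exponent as $2n$.)
They left open the question of concentration.
To our knowledge, it was not even known that $n^{-1}\log X_n$ converges in probability.
Our main result gives the limit law.

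\begin{theorem}\label{th:clt}
There are constants $\mu,\sigma>0$ such that
$$
	\frac{\log X_n-\mu n}{\sigma\sqrt n}\longrightarrow \mathcal{N}(0,1)
$$
in distribution, and $e^{\mu}<\gamma^2$.
The same holds for $X_n^u$, with constants $\mu_u,\sigma_u>0$ and with $e^{\mu_u}<\gamma_u^2$, where $\gamma_u$ is as in Theorem \ref{th:mean}.
\end{theorem}

Thus $\log X_n$ is concentrated and $X_n$ is not.
With probability tending to $1$ the ratio $X_n/\ex(X_n)$ is exponentially small, and consequently $\Var(X_n)/\ex(X_n)^2\to\infty$.
Our second result replaces the lower bound for unlabelled graphs by an asymptotic formula.

\begin{theorem}\label{th:mean}
There are constants $b_u>0$ and $\gamma_u>1.134$ such that $\ex(X_n^u)\sim b_u\gamma_u^{2n}$.
\end{theorem}

Unlabelled cubic planar graphs were recently enumerated by Stufler \cite{Stufler}.
Our treatment of symmetries follows his strategy, which is to isolate one large component and to control the symmetries of the others by inequalities alone.
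Large components of random maps were analysed in \cite{BFSS}.
Log-normal laws for counts of global structures are known in dense random graphs \cite{Janson} and in random trees \cite{RSW}, and normal laws are known for the number of copies of a fixed pattern in a random map \cite{DHW}.
The difficulty here is that $\log\pmt(G)$ is not a local quantity: in regular bipartite graphs, the local structure does not determine even its leading term \cite{ACFK}.

As in \cite{NRR}, we view perfect matchings as ground states of the Ising model on the dual triangulation.
We show that in a random 4-connected triangulation of size $k$, defects at $b$ vertices change the partition function by a factor of at most $\exp(bk^{o(1)})$.
Fusy's bijection with ternary trees \cite{Fusy} lets us cut the triangulation into independent pieces with $b=k^{1/4+o(1)}$, which is small compared with $\sqrt k$.
We cut at the branch point of three random leaves, an idea of Aldous \cite{Aldous}, and analyse the resulting recurrence in the spirit of the contraction method \cite{NR}.

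Section \ref{sec:prelim} collects the results that we quote.
The repair lemma is proved in Section \ref{sec:ising}, and a central limit theorem for weighted triangulations in Section \ref{sec:trees}.
Section \ref{sec:graphs} describes a random cubic planar graph as a decorated triangulation, and Section \ref{sec:proofs} contains the proofs of the two theorems.

%----------------------------------------------------
\section{Preliminaries}\label{sec:prelim}
%----------------------------------------------------

The letters $c,C$ denote positive constants that may change from line to line.
An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(k^{-A})$ for every $A$, where $k$ is the size parameter.

\paragraph{Triangulations.}
Triangulations are simple and planar.
A triangulation of \emph{order} $k$ has $2k$ faces and $3k$ edges, and we call its edges and faces \emph{cells}.
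It is \emph{irreducible} if $k\ge2$ and every 3-cycle bounds a face.
Let $T(z)=z+z^2+3z^3+\cdots$ count rooted triangulations by order, and put $L(z)=T(z)/z$.
Let $I_k$ be the number of rooted irreducible triangulations of order $k$, and put $I(u)=\sum I_ku^{k-1}$.
Tutte \cite{Tutte} showed that
\begin{equation}\label{eq:tutte}
	L\Big(\frac{V}{(1+V)^4}\Big)=(1-V)(1+V)^2,\qquad L=1+L\cdot I(zL^2),\qquad I_k\sim c\,k^{-5/2}(27/4)^k.
\end{equation}
The radius of convergence of $T$ is $\tau=27/256$, with $T(\tau)=1/8$ and $\tau T'(\tau)=3/16$.
Hence at $z=\tau$ the quantity $u=zL^2$ satisfies
\begin{equation}\label{eq:values}
	u=4/27,\qquad I(u)=5/32,\qquad uI'(u)=27/128.
\end{equation}
We write $K_k$ for a uniform rooted irreducible triangulation of order $k$.

\paragraph{Ternary trees.}
A \emph{ternary tree} is a plane tree whose vertices have degree 4 (\emph{nodes}) or 1.
The edges ending in a leaf are \emph{stems}, and a tree with $j$ nodes has $2j+2$ of them.
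There are $a_j=\binom{3j}{j}/(2j+1)$ trees with $j$ nodes that are \emph{planted} at a stem; the case $j=0$ is the empty tree.
A \emph{random tree} is a uniform planted one.

Walk around a tree periodically and give \emph{heights} to the corners at nodes.
Going around a stem adds $1$, and going along a side of any other edge subtracts $1$, so that a full turn adds $4$.
The \emph{closure} of the tree is obtained by repeatedly joining a stem that is followed by two sides of edges to the end of the second side, which creates a triangle.
Equivalently, a stem leaving a corner of height $h$ is joined to the first later corner of height $h-1$, if there is one.
The remaining stems are joined to four new \emph{outer} vertices, which form a quadrangle.
Fusy \cite{Fusy} proved that the closure is a bijection from ternary trees with $j\ge1$ nodes to triangulations of a quadrangle with $j$ inner vertices in which the interior of every 3-cycle is a face.
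It preserves rotational symmetries.
So there are $4a_j/(2j+2)$ rooted triangulations of this kind, and up to rooting the closure of a random tree is uniform among them.

Let $K(t)$ be the closure of $t$ with a vertex of degree 4 added in the outer face.
It is irreducible of order $j+3$.
Let $d_4$ denote the number of vertices of degree 4.
Comparing the formula above with \eqref{eq:tutte} gives two facts, for $k\ge4$.
\begin{itemize}
	\item[(F1)] If $t$ is random with $k-3$ nodes, then up to rooting $K(t)$ has the law of $K_k$ biased by $d_4$. Moreover $\ex\, d_4(K_k)\ge ck$, so the density is bounded.
	\item[(F2)] The law of $K_k$ with its root edge deleted has bounded density with respect to the closure of a random tree with $k-2$ nodes.
\end{itemize}

\paragraph{The cut polytope.}
A \emph{colouring} is any map from the vertices to $\{1,2\}$.
We use the theorem of Barahona and Mahjoub \cite{BM} in the following form.
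Given a planar graph and $x\in[0,1]^{E}$, there is a random colouring in which each edge $e$ is monochromatic with probability $x_e$ if and only if
\begin{equation}\label{eq:cycle}
	\sum_{e\in O}x_e+\sum_{e\in \Gamma\setminus O}(1-x_e)\ge1\qquad\hbox{for every cycle $\Gamma$ and every $O\subseteq\Gamma$ of odd size.}
\end{equation}

\paragraph{Renewal.}
Let $S_k$ be a sum of $k$ independent copies of a positive integer variable that has finite mean $\bar s$ and takes the value $1$ with positive probability.
The renewal theorem \cite[Chapter XIII]{Feller} states that $\sum_k\pr(S_k=n)\to1/\bar s$.
By the law of large numbers, the terms with $|k-n/\bar s|>\varepsilon n$ contribute $o(1)$ to this sum.

%----------------------------------------------------
\section{The Ising partition function on weighted triangulations}\label{sec:ising}
%----------------------------------------------------

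Let $K$ be an irreducible triangulation of order $k$.
The \emph{state} of a cell in a colouring is the set of its monochromatic edges.
A face has either one or three such edges.
All states are called \emph{regular}, except that of a face with three monochromatic edges.
A \emph{weight} on a cell $c$ is a function $w_c$ from its states to $[0,1]$ that is positive on regular states.
Its \emph{cost} $\kappa_c$ is the maximum of $\log(1/w_c)$ over regular states.
A face is \emph{free} if $w_c\equiv1$.
The partition function is
$$
	Z(K)=\sum_{\chi}\prod_c w_c(\chi),
$$
where $\chi$ runs over colourings.
For a set $\B$ of cells, $Z(K\setminus\B)$ is the same sum without the factors $c\in\B$.

Put $\ell=\lceil\log^2k\rceil$ and $R=2400\ell$.
Fix a partition of the faces into \emph{clusters} of between $\ell$ and $3\ell$ faces, each connected in the dual graph.
To obtain one, root a spanning tree of the dual at a leaf, repeatedly cut off a minimal subtree with at least $\ell$ vertices, and add what is left to an adjacent cluster.
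We say that $K$ is \emph{good} if every cluster contains two adjacent free faces.

For a non-empty set $B$ of vertices, let $d(c,B)$ be the distance from $B$ to the nearest vertex of the cell $c$.
Put $\theta_c=\exp(-d(c,B)/R)$ if $K$ is good, and $\theta_c=1$ otherwise.
Define
$$
	\Lambda(B)=2+\sum_c\min(1,12\theta_c)\,(\kappa_c+\log 3k).
$$

\begin{lemma}\label{le:repair}
If every cell of $\B$ has a vertex in $B$, then
$$
	Z(K)\le Z(K\setminus\B)\le e^{\Lambda(B)}Z(K).
$$
If $f_0$ is a face with all its vertices in $B$, the second inequality remains true when $Z(K)$ is restricted to the colourings in which $f_0$ has a prescribed regular state.
\end{lemma}

\begin{proof}
The first inequality holds because weights are at most 1.
For the second, fix a colouring $\chi$.
We construct a random colouring $\chi'$ with the following properties.
\begin{itemize}
	\item[(i)] Each cell $c$ changes its state with probability at most $3\theta_c$.
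	\item[(ii)] Almost surely, every non-free face that meets $B$ or changes its state is regular in $\chi'$.
	\item[(iii)] Each regular state of $f_0$ has probability at least $1/4$.
\end{itemize}
If $K$ is not good, we use the constant vector $x=1/3$, which satisfies \eqref{eq:cycle} and makes all faces regular almost surely.
Suppose then that $K$ is good.
Let $m_e$ be $1$ if $e$ is monochromatic in $\chi$ and $0$ otherwise.
For a vector $x$ and a face $f$, let $x(f)$ be the sum of $x$ over the edges of $f$.
We interpolate between $m$ and $1/3$, putting
$$
	x^0_e=(1-\theta_e)m_e+\theta_e/3,\qquad s_f=(1-\theta_f)m(f)+\theta_f,\qquad r_f=s_f-x^0(f).
$$
Note that $s_f\ge1$.
The values of $\theta$ on two cells with a common vertex are within a factor $e^{1/R}$ of each other.
Since $r_f=\sum_{e\in f}(\theta_f-\theta_e)(1/3-m_e)$, we have $|r_f|\le2\theta_f/R$.

We now move each error $r_f$ to a free face.
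Within the cluster of $f$, take a shortest dual path from $f$ to the pair of adjacent free faces, and then cross their common edge once or twice.
Add $r_f,-r_f,r_f,\dots$ to the successive edges crossed.
This adds $r_f$ to the sum at $f$ and $\pm r_f$ to the sum at the last face, and changes no other sum.
Choose the number of final crossings so that the last face receives $+|r_f|$.
Doing this for all $f$ turns $x^0$ into a vector $x$ such that
\begin{equation}\label{eq:faces}
	x(f)=s_f\ \hbox{ if $f$ is not free},\qquad x(f)\ge s_f\ \hbox{ if $f$ is free}.
\end{equation}
An edge is crossed at most $6\ell$ times, and $\theta$ varies by a factor of at most $e^{3\ell/R}\le2$ within a cluster.
Hence $|x_e-x^0_e|\le 24\ell\theta_e/R=\theta_e/100$.
In particular $0\le x_e\le1$.

We check \eqref{eq:cycle}.
If $O=\Gamma$ is a triangle, then it bounds a face and \eqref{eq:faces} applies.
Otherwise, let $b_e\in\{0,1\}$ be the term of $e$ in \eqref{eq:cycle} for the vector $m$, and let $b'_e\in\{1/3,2/3\}$ be its term for the vector $1/3$.
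The term of $e$ for $x$ is at least $(1-\theta_e)b_e+(b'_e-1/100)\theta_e$.
Since $m$ comes from a colouring, some $e_0\in\Gamma$ has $b_{e_0}=1$.
There are at most four consecutive edges of $\Gamma$, including $e_0$, on which $b'$ has sum at least $4/3$: any four will do if $|\Gamma|\ge4$, and the whole cycle will do if $|\Gamma|=3$ and $|O|=1$.
So the left side of \eqref{eq:cycle} is at least
$$
	1-\theta_{e_0}+(4/3-4/100)\,e^{-3/R}\,\theta_{e_0}\ge1.
$$

Let $\chi'$ be a random colouring with marginals $x$.
An edge changes its state with probability $|x_e-m_e|\le\theta_e$, which gives (i).
If a non-free face meets $B$ or is regular in $\chi$, then $x(f)=s_f=1$, so it is almost surely regular in $\chi'$.
A face that is not regular in $\chi$ and changes its state becomes regular.
This gives (ii).
The edges of $f_0$ have $|x_e-1/3|\le1/100$, so $f_0$ is monochromatic with probability $(x(f_0)-1)/2\le 3/200$, and (iii) follows.

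If the state of $f_0$ is prescribed, condition on it; this multiplies probabilities by at most 4.
Let $A$ be the set of edges that change their state, and let $\B'$ consist of $\B$ and all cells that change their state.
The expectation of $|A|\log3k+\sum_{c\in\B'}\kappa_c$ is at most $\Lambda(B)-2$.
Choose an outcome $\chi'$ that satisfies (ii) and does not exceed this bound.
Then
$$
	\prod_{c\notin\B}w_c(\chi)\le e^{\Lambda(B)-2}(3k)^{-|A|}\prod_cw_c(\chi').
$$
The pair $(\chi',A)$ determines $\chi$ up to exchanging the two colours, and $2\sum_A(3k)^{-|A|}\le2e<e^2$.
Summing over $\chi$ completes the proof.
\end{proof}

Since some colouring makes all faces regular, we also have the crude bounds
\begin{equation}\label{eq:crude}
	-\sum_c\kappa_c\le\log Z(K)\le\log Z(K\setminus\B)\le(k+2)\log2 .
\end{equation}

%----------------------------------------------------
\section{From ternary trees to random triangulations}\label{sec:trees}
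%----------------------------------------------------

\subsection{Growth of balls}

In a planted tree, the \emph{label} of a node is the height of its first corner, the first node having label 0.
A node with label $h$ has corners of heights $h,\dots,h+3$, and its three possible children have labels $h-1,h,h+1$.

\begin{lemma}\label{le:balls}
Let $t$ be a random tree with $j$ nodes, and let $\varepsilon>0$.
Then w.o.p.\ all labels have absolute value at most $j^{1/4+\varepsilon}$.
If $K$ is $K_k$, or $K(t)$ with $k=j+3$, then w.o.p.\ every vertex $v$ satisfies $\sum_c e^{-d(c,v)/R}\le\ell^{18}$.
\end{lemma}

\begin{proof}
Consider the critical Galton--Watson tree in which each of the three possible children of a node is present with probability $1/3$.
It has $j$ nodes with probability at least $cj^{-3/2}$, and conditioning on this gives $t$.
Both laws are invariant under permuting the three subtrees at each node uniformly and independently.
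After this operation, the label of a given node at depth $h$ is a sum of $h$ independent uniform elements of $\{-1,0,1\}$.
The depth of $t$ exceeds $h$ with probability at most $Ce^{-ch^2/j}$ \cite{ADJ}, so the first claim follows from Hoeffding's inequality.

Put $r=8(R\ell+1)$.
We show next that w.o.p.\ at most $r^8\ell$ nodes have a label within $r$ of the minimum.
The unconditioned tree reaches depth $r^2$ with probability at least $c/r^2$.
By Markov's inequality, it has more than $r^6$ nodes up to that depth with probability $O(r^{-4})$.
Using the permutations again, we see that its first $r^6$ nodes in breadth-first order include a label smaller than $-r$ with probability at least $c/r^2$.

Now fix an integer $a\in[-j,0]$ and explore the unconditioned tree.
Whenever we come to an unexplored node with label at most $a+r$, we perform a \emph{trial}, exploring up to $r^6$ nodes of its subtree in breadth-first order.
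Given the past, a trial finds a label smaller than $a$ with probability at least $c/r^2$.
If the minimum label is $a$ and more than $r^8\ell$ labels are at most $a+r$, then the first $r^2\ell$ trials all fail.
This has probability at most $e^{-c\ell}$.
Summing over $a$ and conditioning on the size proves the assertion.

In the closure, a stem is joined to a corner less than one turn later, so the labels of adjacent nodes differ by at most 8.
A stem that is joined to an outer vertex is followed by no lower corner, so its node has label within 4 of the minimum.
Hence w.o.p.\ only $O(\ell^{17})$ vertices are within distance $R\ell+1$ of the outer vertices.
By (F2), the same is true of the ball of radius $R\ell+1$ around the root vertex of $K_k$.
The law of $K_k$ is invariant under rerooting, so w.o.p.\ this holds for all vertices.
By planarity there are then $O(\ell^{17})$ cells with $d(c,v)\le R\ell$, and the other cells contribute at most $5ke^{-\ell}$ to the sum.
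Finally, (F1) transfers the result to $K(t)$.
\end{proof}

We now give the cells independent random \emph{decorations}, with one law for edges and one for faces, each invariant under the rotations of the cell.
A decoration determines a weight.
Assume that faces are free with positive probability.
Every cluster contains at least $(\ell-1)/3$ disjoint pairs of adjacent faces, so $K$ is good w.o.p.
In the rest of this section we also assume that the costs have finite moments of all orders.
Then w.o.p.\ no cost exceeds $k^{\varepsilon}$, and Lemma \ref{le:balls} shows that for each $\varepsilon>0$, w.o.p.
\begin{equation}\label{eq:local}
	\Lambda(B)\le|B|k^\varepsilon\quad\hbox{and}\quad\hbox{at most $|B|k^\varepsilon$ cells meet $B$,}\qquad\hbox{for all }B\ne\emptyset.
\end{equation}

Let $\psi$ be a bounded function of the decorations.
We study the functionals
\begin{equation}\label{eq:F}
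	F=\log Z+\sum_c\psi_c\qquad\hbox{and}\qquad F=d_4 .
\end{equation}
We write $F(t)$ for the value on $K(t)$, with $F=0$ for the empty tree, and $F_j$ for $F(t)$ when $t$ is random with $j$ nodes.
By \eqref{eq:crude}, $\|F_j\|_p=O(j)$ for every $p$.

\subsection{Splitting a random tree}

Choose three distinct stems of $t$ uniformly at random, in order, and delete the node $v$ at which the paths between them meet.
This leaves four planted trees $t_1,\dots,t_4$, possibly empty, where $t_i$ contains the $i$-th chosen stem for $i\le3$.
Let $j_i$ be the number of nodes of $t_i$.
There are $b_i=(2i+1)a_i=\binom{3i}{i}$ planted trees with $i$ nodes and one more marked stem.
Therefore the sizes have distribution
\begin{equation}\label{eq:split}
	\frac{3\,b_{j_1}b_{j_2}b_{j_3}a_{j_4}}{j\,b_j},\qquad j_1+j_2+j_3+j_4=j-1,
\end{equation}
and given the sizes, the four pieces are independent random trees.
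The series $\sum a_iy^i$ and $\sum b_iy^i$ have Puiseux expansions at $4/27$ that begin with $3/2$ and $\frac{\sqrt3}{2}(1-27y/4)^{-1/2}$, respectively.
Singularity analysis gives, for $0\le i<j$,
\begin{equation}\label{eq:marginal}
	\pr(j_1=i)=\frac{1+O\big((i+1)^{-1}+(j-i)^{-1/2}\big)}{2\sqrt{j(i+1)}},\qquad \pr(j_4=i)=O\big((i+1)^{-3/2}\big).
\end{equation}
In particular, $\sum_{i=1}^4\ex (j_i/j)^\eta\to3/(1+2\eta)$ for each $\eta>0$.

A cell is \emph{internal} to $t_i$ if it is a tree edge between two nodes of $t_i$, or if it is the edge or face created by a stem of $t_i$ that is joined before the walk around $t_i$ returns to the planted stem.
Internal cells occur in both $K(t)$ and $K(t_i)$.
We let them keep their decorations, and give \emph{fresh} independent decorations to the other cells of $K(t_i)$.
Given the sizes, the $F(t_i)$ are then independent copies of the $F_{j_i}$.

\begin{lemma}\label{le:split}
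W.o.p.\ the five triangulations $K(t),K(t_1),\dots,K(t_4)$ have at most $j^{0.26}$ cells that are not internal.
For every $p$,
$$
	\Big\|F(t)-\sum_{i=1}^4F(t_i)\Big\|_p=O(j^{0.3}).
$$
\end{lemma}

\begin{proof}
Consider the stems of $t_i$ that leave a corner of a given height and are not joined within $t_i$.
In $K(t)$, either they are all joined to the same corner, or they are all joined to outer vertices.
Let $B$ consist of the nodes at these corners, for all heights and all $i$, together with $v$ and the outer vertices.
Every non-internal cell of $K(t)$ meets $B$, and $|B|=O(j^{1/4+\varepsilon})$ w.o.p.\ by Lemma \ref{le:balls}.
The same argument applies to $K(t_i)$ when $j_i\ge j^{1/4}$, with the first node of $t_i$ in place of $v$.
Smaller pieces have $O(j^{1/4})$ cells in all.
The first claim now follows from \eqref{eq:local}.

Remove the factors of all non-internal cells.
The partition function of $K(t)$ then equals the product of those of the $K(t_i)$, up to a bounded power of 2.
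By Lemma \ref{le:repair} and \eqref{eq:local}, or by \eqref{eq:crude} for small pieces, the removal changes each logarithm by $O(j^{0.3})$ w.o.p.
The terms $\sum\psi_c$ and $d_4$ are additive up to a constant times the number of non-internal cells.
The exceptional event is negligible in $L^p$, by the Cauchy--Schwarz inequality and the bound $\|F_j\|_{2p}=O(j)$.
\end{proof}

\begin{lemma}\label{le:rec}
Let $0<\alpha<1$.
If $y_j=O(j+1)$ and $y_j=\sum_{i=1}^4\ex(y_{j_i})+O(j^\alpha)$, then $y_j=aj+O(j^\alpha)$ for some constant $a$.
\end{lemma}

\begin{proof}
Suppose that $y_j=O(j^\beta)$ with $1/2<\beta\le1$.
Put $\alpha'=\max(\alpha,\beta-1/2)$ and $U_j=\sum_{i<j}y_i(i+1)^{-1/2}$.
By \eqref{eq:marginal},
$$
	y_j=\tfrac32\,j^{-1/2}U_j+O(j^{\alpha'}),\qquad\hbox{so that}\qquad U_{j+1}=\Big(1+\frac3{2j}\Big)U_j+O(j^{\alpha'-1/2}).
$$
Thus the increments of $j^{-3/2}U_j$ are $O(j^{\alpha'-2})$, and $y_j=aj+O(j^{\alpha'})$.
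Taking $\beta=1$ settles the case $\alpha\ge1/2$.
If $\alpha<1/2$, we repeat the argument with $\beta=1/2+\alpha$ for the sequence $y_j-aj$, which satisfies the same recurrence because $\sum j_i=j-1$.
\end{proof}

\begin{lemma}\label{le:clt}
For each functional in \eqref{eq:F} there are constants $\mu_F$ and $\sigma_F\ge0$ such that
$$
	\ex(F_j)=\mu_Fj+O(j^{0.3}),\qquad \Var(F_j)=\sigma_F^2j+O(j^{0.8}),
$$
and $(F_j-\mu_Fj)/\sqrt j\to\mathcal N(0,\sigma_F^2)$ in distribution.
\end{lemma}

\begin{proof}
The estimate for the mean follows from Lemmas \ref{le:split} and \ref{le:rec}.
Let $Y_j=F_j-\ex(F_j)$.
Then
\begin{equation}\label{eq:Y}
	Y_j=\sum_{i=1}^4Y^{(i)}_{j_i}+\Delta_j,\qquad\|\Delta_j\|_4=O(j^{0.3}),
\end{equation}
where the four summands are independent and centred given the sizes.
With $v_j=\ex(Y_j^2)$ and $v'_j=\sum_i\ex(v_{j_i})$, we obtain
$$
	v_j=v'_j+O\big(j^{0.3}\sqrt{v'_j}+j^{0.6}\big).
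$$
The function $g(j)=j-j^{0.9}+1$ satisfies $\sum_i\ex\, g(j_i)\le g(j)-cj^{0.9}$ for large $j$, because $3/2.8>1$.
By induction, $v_j\le Ag(j)$ for a large constant $A$.
So $v_j=v'_j+O(j^{0.8})$, and Lemma \ref{le:rec} gives the variance.

The fourth moment of the sum in \eqref{eq:Y} is $\sum_i\ex(Y_{j_i}^4)+O(j^2)$, and $\sum_i\ex(j_i+1)^2\sim\frac35j^2$.
Minkowski's inequality and induction give $\ex(Y_j^4)=O((j+1)^2)$.

Now split all the pieces repeatedly, for a fixed number $d$ of rounds.
Up to an error that is $o(\sqrt j)$ in $L^1$, the variable $Y_j$ is a sum of at most $4^d$ terms that are independent and centred given the sizes.
Their conditional variances add up to $\sigma_F^2j+o(j)$.
The sum of their fourth moments has expectation at most $C(2/3)^dj^2+o(j^2)$, where $C$ does not depend on $d$.
Lyapunov's estimate for the characteristic function, with $j\to\infty$ and then $d\to\infty$, gives the normal limit.
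\end{proof}

Let $\mu_0$ be the constant $\mu_F$ for $F=\log Z$.

\begin{corollary}\label{co:uniform}
If $t$ is random with $k-3$ nodes, the total variation distance between $K(t)$ and $K_k$, up to rooting, tends to $0$.
If $\B_0$ consists of the root face and its edges, then
$$
	\ex\big(\log Z(K_k\setminus\B_0)-\mu_0k\big)^2=O(k).
$$
\end{corollary}

\begin{proof}
Delete the root edge of $K_k$ and add a vertex of degree 4 in the resulting quadrangle.
This changes $d_4$ by $O(1)$, and affects only cells that meet the quadrangle.
By Lemma \ref{le:repair}, \eqref{eq:local} and \eqref{eq:crude}, the logarithm of the new partition function differs from $\log Z(K_k\setminus\B_0)$ by $O(k^\varepsilon)$ in $L^2$.
So (F2) and Lemma \ref{le:clt} give the second claim, and show that $d_4(K_k)/k$ converges in $L^2$ to a constant.
By (F1) this constant is positive, and the density in (F1) tends to 1 in $L^1$.
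\end{proof}

%----------------------------------------------------
\section{From triangulations to cubic planar graphs}\label{sec:graphs}
%----------------------------------------------------

We treat the two models together.
The isomorphism class of a graph $G$ has weight $\omega(G)=1/|\Aut G|$ in the labelled model, and $\omega(G)=1$ in the unlabelled model.

\subsection{Networks}

A \emph{2-pole} is obtained from a bridgeless cubic planar multigraph by cutting a directed root edge into two pendant edges, provided that the rest is simple.
A bare edge is the \emph{trivial} 2-pole.
Isomorphisms of 2-poles fix each pendant edge, and $\omega$ is defined as for graphs.

A \emph{3-pole} is a rooted triangulation with a 2-pole assigned to each edge not on the root face, and its weight $\omega$ is the product of their weights.
It represents the graph with three pendant edges that we get by dualising, inserting the 2-poles, and deleting the vertex dual to the root face.
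The trivial 3-pole is a single vertex.
We write $|N|$ for the number of vertices of the graph represented by $N$.

We use the standard decompositions along 2-edge-cuts \cite{BKLM,NRR} and along separating triangles \cite{Tutte}, together with Whitney's theorem on embeddings of 3-connected graphs.
They give the following.
\begin{itemize}
	\item[(D1)] A non-trivial 3-pole is, in a unique way, a rooted irreducible triangulation of some order $k$ with 2-poles on the $3k-3$ edges not on the root face and 3-poles on the $2k-1$ non-root faces.
	\item[(D2)] A non-trivial 2-pole is, in a unique way, a non-series 2-pole followed in series by an arbitrary 2-pole. The first part is a 3-connected cubic planar graph or a triple edge, with 2-poles on its non-root edges (not both trivial for the triple edge). An embedding of this graph gives a \emph{description} of the whole 2-pole by one vertex (the tail of the root), three 2-poles and one 3-pole. The 2-poles are the orbits of reflection acting on descriptions.
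	\item[(D3)] The \emph{irreducible components} of a graph are obtained by dualising its 3-connected components and cutting along all separating triangles. A bridgeless cubic planar graph with a distinguished irreducible component $K$ is the same as $K$ with a 2-pole on each edge and a 3-pole on each face.
\end{itemize}
Let $\ord(N)$ be the largest order of an irreducible component in $N$, or $0$ if there is none.

Let $E(x)$ and $\Theta(x)$ be the sums of $\omega(N)x^{|N|}$ over 2-poles and 3-poles, and put $z=x^2E^3$.
Then $\Theta=xL(z)$.
Give a description the product of the weights of its parts.
The descriptions of a 2-pole $N$ have total weight $2\omega(N)$ in the labelled model, and $\omega(N)$ or $2\omega(N)$ in the unlabelled model.
So, coefficientwise,
\begin{equation}\label{eq:sandwich}
	\tfrac12\big(T(z)-x^2E\big)\le E-1\le T(z)-x^2E.
\end{equation}
Let $\rho$ be the radius of convergence of $E$, which is positive because there are only exponentially many unlabelled planar graphs.
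By \eqref{eq:sandwich} and monotone convergence, $z(\rho)\le\tau$.
Hence we can define a random 2-pole $\re$ and a random 3-pole $\rf$, with probabilities proportional to $\omega(N)\rho^{|N|}$.

We need a general lemma about recursively defined objects.
A \emph{frame} of order $k\ge0$ has $O(k+1)$ vertices and $O(k+1)$ slots, each of type 1 or 2.
Filling the slots with objects gives an object that is strictly larger than each of them.
Sizes add, and the value of $\ord$ on the result is the maximum of $k$ and its values on the contents.

\begin{lemma}\label{le:frames}
Let $N_1,N_2$ be random objects and let $\pi_1,\pi_2$ be finite measures on frames, giving mass $O(k^{-5/2})$ to order $k$.
Suppose that the law of $N_i$ is at most the measure obtained from $\pi_i$ by filling the slots with independent copies of $N_1$ and $N_2$.
Let $M_{ii'}$ be the integral under $\pi_i$ of the number of slots of type $i'$, and suppose that $M$ has spectral radius less than $1$.
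Then $\ex|N_i|<\infty$, and for every $A$ there is $\delta>0$ such that
$$
	\pr\big(|N_i|\ge n,\ \ord(N_i)\le\delta n\big)=O(n^{-A}).
$$
If the mass of order $k$ decays exponentially, then $|N_i|$ has a finite exponential moment.
\end{lemma}

\begin{proof}
The vector $a$ with entries $\ex(|N_i|;\,|N_i|\le d)$ satisfies $a\le C+Ma$, so it is bounded uniformly in $d$.

For the tail we use an exponential moment with truncation.
Choose a positive vector $h$ with $Mh\le\lambda h$ for some $\lambda<1$, and put $s=A(\log n)/n$.
We claim that if $D$ is large, $\delta$ is small and $n$ is large, then for all $d$,
$$
	\ex\big(e^{s|N_i|}-1;\ |N_i|\le d,\ \ord(N_i)\le\delta n\big)\le Dh_is .
$$
This is clear for $d=0$.
Assume it for $d-1$, and use $1+y\le e^y$ for each slot and $e^y-1\le y+y^2e^y$ for each frame.
The left side is then at most
$$
	s(C+\lambda Dh_i)+C_D\,s^2\sum_{k\le\delta n}(k+1)^{-1/2}e^{C_Ds(k+1)},
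$$
where $C$ does not depend on $D$.
Choose $D$ with $C+\lambda Dh_i<Dh_i$, and then $\delta$ with $C_DA\delta<1/2$, which makes the last term $o(s)$.
This proves the claim, and Markov's inequality gives the tail bound.
When the masses decay exponentially, the same induction works for a small fixed $s$ with no restriction on $\ord$.
\end{proof}

We apply the lemma to $\re$ and $\rf$.
Trivial objects are frames without slots.
By (D2), the only other frame needed for $\re$ has order 0, one vertex and four slots, and has mass $\rho E^2\Theta=T(z)/E\le1/8$.
By (D1), the frames of order $k$ for $\rf$ are uniform and have total mass $I_ku^{k-1}$, where $u=E^3\Theta^2=zL(z)^2\le4/27$.
From \eqref{eq:values},
\begin{equation}\label{eq:M}
	M\le\begin{pmatrix}3/8&1/8\\81/128&37/64\end{pmatrix},\qquad\hbox{so}\qquad M\binom12\le\frac{229}{256}\binom12 .
\end{equation}
If $z(\rho)<\tau$, then $|\re|$ would have an exponential moment, contrary to the definition of $\rho$.
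Therefore
\begin{equation}\label{eq:critical}
	z(\rho)=\tau\qquad\hbox{and}\qquad u=4/27 .
\end{equation}

\subsection{The large component}

A \emph{block} consists of three copies of $\re$ and two of $\rf$, all independent.
Take a sequence of independent blocks, and let $2S_k$ be the number of vertices in the first $k$ of them.
The steps of $S_k$ have a finite mean $\bar s$.
Fix $\delta<1/\bar s$ that is small enough for Lemma \ref{le:frames} with $A=4$.
Let $\Q_n$ be the following law.
Condition on the event that $S_J=n$ for some $J\ge\delta n$, and decorate an independent copy of $K_J$ with the first $J$ blocks.
The conditioning event has probability tending to $1/\bar s$.

\begin{lemma}\label{le:giant}
The bridgeless cubic planar graphs with $2n$ vertices have total weight asymptotic to $c\,n^{-7/2}\rho^{-2n}$.
The law of the random graph is at total variation distance $o(1)$ from $\Q_n$, and is at least $(c/n)\Q_n$.
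\end{lemma}

\begin{proof}
Cutting an edge of $G$ gives a 2-pole of weight at least $\omega(G)$.
By Lemma \ref{le:frames}, the graphs with no irreducible component of order at least $\delta n$ have total weight $O(n^{-4}\rho^{-2n})$.

Consider next the pairs $(G,K)$, where $K$ is a component of order $k\ge\delta n$.
There are $12k$ ways to embed and root $K$.
They give $12k/|\Gamma|$ distinct decorated rooted triangulations, where $\Gamma$ is the group of automorphisms of $K$ that preserve the decorations.
In the labelled model $|\Aut(G,K)|$ is $|\Gamma|$ times the product of the numbers of automorphisms of the decorations.
So, by \eqref{eq:critical}, the pairs have total weight exactly
\begin{equation}\label{eq:pairs}
	\rho^{-2n}\sum_{k\ge\delta n}\frac{I_k(4/27)^k}{12k}\,\pr(S_k=n).
\end{equation}
In the unlabelled model each decorated triangulation must be counted with an extra factor $|\Gamma|$.
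A non-trivial automorphism of $K$ fixes at most one edge of each face, so it moves at least $2k$ edges.
It preserves independent decorations with probability at most $p^k$, where $p<1$ is the largest atom of $\re$.
Thus the extra factor adds an exponentially small multiple of $\rho^{-2n}$.

By \eqref{eq:tutte} and the renewal theorem, \eqref{eq:pairs} is asymptotic to $c\,n^{-7/2}\rho^{-2n}$, and its mass is concentrated on $k=n/\bar s+o(n)$.
The factor multiplying $\pr(S_k=n)$ is asymptotically constant in this range, so the normalised measure on pairs is within $o(1)$ of $\Q_n$.
A second component of order at least $\delta n$ would lie in a decoration with at least $\delta n$ vertices.
Since $\bar s<\infty$, this has probability $o(1)$.
The first two claims follow.
The last one holds because a graph with $2n$ vertices has at most $n$ irreducible components.
\end{proof}

\subsection{Perfect matchings in networks}

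By parity, a matching that covers all vertices of a 2-pole uses both pendant edges or neither, and one that covers a 3-pole uses one or three pendant edges.
These possibilities correspond to the states of an edge and of a face.
Let $\|N\|$ be the largest number of such matchings of $N$ in any one state.
The weight $w_N$ of a state is its number of matchings divided by $\|N\|$.
Every edge of a bridgeless cubic multigraph lies in a perfect matching \cite{LP}, so regular states have positive weight.
The 3-pole whose graph is a triangle has one matching in each of the four states, so it makes a face free.

A set of edges of a triangulation meets every face an odd number of times if and only if its complement is a cut.
So if $G$ is $K$ with decorations $N_c$, then
\begin{equation}\label{eq:pm}
	\pmt(G)=\tfrac12\,Z(K)\prod_c\|N_c\|.
\end{equation}
For trivial decorations this is the correspondence of \cite[Section 3]{NRR}.

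If $N$ is a 3-pole with frame $K$ and contents $N_c$, we give weight 1 to the root face and its edges, and let $B$ be the set of vertices of the root face.
The analogue of \eqref{eq:pm} and Lemma \ref{le:repair} give
\begin{equation}\label{eq:3pole}
	\kappa(N)\le\Lambda(B),\qquad \log\|N\|=\log Z(K)+\sum_c\log\|N_c\|+O(1).
\end{equation}
If $N$ is a 2-pole described as in (D2), then the number of its matchings in either state is a sum of one or two products.
Each product involves one regular state of each of the four parts.
Hence
\begin{equation}\label{eq:2pole}
	\kappa(N)\le\log2+\sum_c\kappa(N_c),\qquad \Big|\log\|N\|-\sum_c\log\|N_c\|\Big|\le\log2+\sum_c\kappa(N_c).
\end{equation}

\begin{lemma}\label{le:cost}
The costs $\kappa(\re)$ and $\kappa(\rf)$ have finite moments of all orders.
\end{lemma}

\begin{proof}
We use induction on the order $p\ge1$.
Let $a$ be the vector with entries $\ex(\kappa(N)^p;\,|N|\le d)$ for $N=\re,\rf$.
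For a 3-pole whose frame has order $k$, write
$$
	\Lambda(B)=\Lambda_0+\sum_c\theta'_c\kappa_c,\qquad \theta'_c=\min(1,12\theta_c),\qquad\Lambda_0=2+\log(3k)\sum_c\theta'_c,
$$
and expand the $p$-th power.
The pure powers $(\theta'_c\kappa_c)^p\le\kappa_c^p$ contribute at most the corresponding entry of $Ma$.

For the other terms, condition on the frame and on which faces are free.
This determines $\theta'$ and leaves the decorations independent.
These terms involve only powers of the $\kappa_c$ smaller than $p$, so by induction their conditional expectation is at most $C\Lambda_0^p$.
The frame is good w.o.p., so Lemma \ref{le:balls} gives $\ex(\Lambda_0^p\mid k)=O(k)$.
This is summable against $k^{-5/2}$.

The same expansion applies to \eqref{eq:2pole}.
Thus $a\le C+Ma$ with $C$ independent of $d$, and \eqref{eq:M} shows that $a$ is bounded.
\end{proof}

The results of Section \ref{sec:trees} therefore apply to the decorations $\re$ and $\rf$.
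Since $0\le\log\|N\|\le C|N|$ and the sizes have finite means, we can define a constant $\mu$ and a function $\varphi$ by
\begin{equation}\label{eq:mu}
	\varphi(N)=\log\|N\|-\mu|N|/2,\qquad \mu_0+3\,\ex\varphi(\re)+2\,\ex\varphi(\rf)=0 .
\end{equation}
The next lemma shows that this choice of $\mu$ cancels the heavy tails of the sizes.

\begin{lemma}\label{le:L2}
The variables $\varphi(\re)$ and $\varphi(\rf)$ have finite variance.
\end{lemma}

\begin{proof}
Let $\bar\varphi$ be $\varphi$ minus its mean for the relevant type.
For a filled frame, write $\bar\varphi(N)=\xi+\sum_c\bar\varphi(N_c)$.
For 2-poles, $\xi$ is square integrable by \eqref{eq:2pole} and Lemma \ref{le:cost}.
For 3-poles, \eqref{eq:3pole} and \eqref{eq:mu} give $\xi=\log Z(K)-\mu_0k+O(1)$.
So $\ex(\xi^2\mid k)=O(k)$ by Corollary \ref{co:uniform}, and $\xi$ is again square integrable.

Fix $D>0$, and let $H(y)=y^2$ for $|y|\le D$ and $H(y)=2D|y|-D^2$ otherwise.
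Then
\begin{align*}
	H(a+y)&\le(1+\varepsilon)H(a)+(1+1/\varepsilon)y^2,\\
	H(a+y)&\le H(a)+H(y)+2|a||y|,\\
	H(a+y)&\le H(a)+H'(a)y+2H(y).
\end{align*}
The first inequality follows from convexity and $H(\lambda y)\le\lambda^2H(y)$ for $\lambda\ge1$.
The other two follow from $0\le H''\le2$ and $|H'|\le2D$.
For independent centred variables $Y_c$, the last two inequalities give
$$
	\ex H\Big(\sum Y_c\Big)\le\sum\ex H(Y_c)+\Big(\sum\ex|Y_c|\Big)^2\qquad\hbox{and}\qquad \ex H\Big(\sum Y_c\Big)\le2\sum\ex H(Y_c).
$$

The vector $a$ with entries $\ex H(\bar\varphi(\re))$ and $\ex H(\bar\varphi(\rf))$ is finite.
Choose $k_1$ such that frames of order greater than $k_1$ contribute at most $\varepsilon$ to each entry of $M$.
Separate $\xi$ using the first of the three inequalities.
Then use the first bound for sums on frames of order at most $k_1$, and the second on the other frames.
We obtain
$$
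	a\le C+(1+\varepsilon)M'a,\qquad M'_{ii'}=M_{ii'}+2\varepsilon,
$$
where $C$ does not depend on $D$.
For small $\varepsilon$, \eqref{eq:M} shows that $a$ is bounded uniformly in $D$.
Now let $D\to\infty$.
\end{proof}

%----------------------------------------------------
\section{Proofs of the main results}\label{sec:proofs}
%----------------------------------------------------

\paragraph{Proof of Theorem \ref{th:clt}.}
We work in either model.
By Lemma \ref{le:giant}, it is enough to prove the limit law under $\Q_n$.
In doing so we may replace $K_J$ by $K(t)$, where $t$ is random with $J-3$ nodes, by Corollary \ref{co:uniform}.
Equations \eqref{eq:pm} and \eqref{eq:mu} give
\begin{equation}\label{eq:final}
	\log\pmt(G)-\mu n=\log Z(K(t))+\sum_c\varphi(N_c)-\log2 .
\end{equation}

\emph{Conditioning on the size.}
First replace $\varphi$ by a bounded function $\psi$ with the same two means, and let $F=\log Z+\sum\psi_c$.
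Then $\mu_F=0$ by \eqref{eq:mu}.
Write $\pr_k$ for the law with order $k$ and unconditioned decorations, and put $k_0=\lfloor n/\bar s\rfloor$.
We show that $F(t)/\sqrt n$ has the same limit under $\Q_n$ as under $\pr_{k_0}$, namely $\mathcal N(0,\sigma_F^2/\bar s)$.
Since $\Q_n\le C\sum_{\delta n\le k\le n}\pr_k$, an event that holds w.o.p.\ under all these $\pr_k$ also holds w.o.p.\ under $\Q_n$.

Fix $d$.
Split $t$, then split its first piece, and so on, $d$ times in all.
This produces $3d$ \emph{side pieces} and a last first piece $t_*$.
By \eqref{eq:marginal}, $t_*$ has at least $\varepsilon n$ nodes with probability that tends to 1 as $n\to\infty$ and then $\varepsilon\to0$.
Let $\bq=(q_i)$ list the sizes of the side pieces, and put $q=\sum(q_i+3)$.
By Lemma \ref{le:split}, w.o.p.\ only $O(n^{0.26})$ decorations of the side pieces are not inherited from $K(t)$.
Replace them by distinct decorations of the same type from $K(t)$ that no side piece has inherited.
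By Lemma \ref{le:repair} and \eqref{eq:local}, or by \eqref{eq:crude} for pieces smaller than $n^{1/4}$, this changes the value of $F$ on each side piece by $O(n^{0.3})$ w.o.p.
Let $\Sigma$ be the sum of the modified values.
Under both $\Q_n$ and $\pr_{k_0}$,
\begin{equation}\label{eq:sides}
	F(t)=\Sigma+F(t_*)+o(\sqrt n)\qquad\hbox{in probability}.
\end{equation}

The modified values are determined by the side trees and by $q$ blocks.
Given $J$, the decorations of each type are exchangeable and independent of the trees, so we may take these to be the first $q$ blocks.
Suppose that they have $2s$ vertices in all.
The joint law of the side trees and these blocks under $\Q_n$ has density
$$
	(\bar s+o(1))\sum_{k\ge\delta n}\frac{\pr_k(\bq)}{\pr_{k_0}(\bq)}\,\pr(S_{k-q}=n-s)
$$
with respect to their law under $\pr_{k_0}$.
Assume that $q\le(1-\varepsilon)k_0$ and $s=q\bar s+o(n)$.
By \eqref{eq:split} and Stirling's formula, the ratio in the sum tends to 1 uniformly for $k=k_0+o(n)$.
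By the renewal theorem, the density is then at least $1-o(1)$.
Our assumptions hold with $\pr_{k_0}$-probability arbitrarily close to 1 when $\varepsilon$ is small and $n$ is large.
So the two joint laws are at total variation distance $o(1)$.

Under $\pr_{k_0}$, Lemma \ref{le:clt} gives $\ex F(t_*)^2\le C(3^{-d}n+1)$.
Under either law, symmetry shows that $F(t_*)$ is distributed as the value of $F$ on the second piece of the last splitting.
This is a side piece, so the preceding comparison applies to it.
Thus under both laws $F(t_*)/\sqrt n$ tends to 0 in probability as $n\to\infty$ and then $d\to\infty$.
Together with \eqref{eq:sides}, this proves that the limits agree.

\emph{Removing the truncation.}
By Lemma \ref{le:L2}, we can choose $\psi$ so that $\varphi-\psi$ has variance at most $\eta$ for both types, where $\eta>0$ is arbitrary.
Apply Kolmogorov's maximal inequality to the first $n$ blocks.
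The event defining $\Q_n$ has probability bounded away from zero, so
$$
	\Q_n\Big(\Big|\sum_c(\varphi-\psi)(N_c)\Big|\ge\varepsilon\sqrt n\Big)\le C\eta/\varepsilon^2 .
$$
As $\eta\to0$, the centred normal limits found above are therefore Cauchy in the L\'evy metric.
Their limit is a law $\mathcal N(0,\sigma^2)$ with $\sigma\ge0$, and \eqref{eq:final} divided by $\sqrt n$ converges to it.

\emph{The strict inequalities.}
For a 2-pole $N$, let $Z_1(N)$ and $Z_0(N)$ count the matchings that use, respectively avoid, the pendant edges.
These numbers multiply under series composition.
Cutting an edge of the tetrahedron gives $(Z_0,Z_1)=(2,1)$.
Cutting an edge between the two triangles of the prism gives $(2,2)$, and cutting an edge of the cube gives $(6,3)$.
Let $N$ be three tetrahedra and two prisms in series, and let $N'$ be three cubes in series.
Both have 24 vertices, and their pairs are $(32,4)$ and $(216,27)$.
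So replacing $N$ by $N'$ preserves the size and multiplies $\pmt(G)$ by exactly $\lambda=27/4$.

Under $\Q_n$, the number $m$ of edges decorated by $N$ or $N'$ is at least $cn$ with probability tending to 1.
Condition on everything except the choice between $N$ and $N'$ on these edges.
Then $\pmt(G)=P\lambda^{Y}$, where $P\ge1$ is fixed and $Y$ is binomial with parameters $m$ and a constant $p\in(0,1)$.
This shows that $\mu>0$ and $\sigma>0$.
It also shows that $P\lambda^{pm}=e^{\mu n+o(n)}$ with probability tending to 1.
The conditional expectation of $\pmt(G)$ is $P(1-p+p\lambda)^m$, and $1-p+p\lambda>\lambda^p$.
So the expectation under $\Q_n$ is at least $e^{(\mu+c)n}$ for large $n$.
By the last claim of Lemma \ref{le:giant}, the same is true for the random graph, with a smaller $c$.
Comparing with \cite{NRR} and with Theorem \ref{th:mean}, whose proof is independent of this one, gives $e^\mu<\gamma^2$ and $e^{\mu_u}<\gamma_u^2$.
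\qed

\paragraph{Proof of Theorem \ref{th:mean}.}
We work in the unlabelled model.
Lemma \ref{le:giant} counts the graphs, so it remains to estimate the sum of $\pmt(G)$.

Let $W(z)=z+z^2+4z^3+\cdots$ count rooted cubic maps that are 3-connected or a triple edge, with a perfect matching that contains the root edge.
Here $z$ marks half the number of vertices.
The series for matchings that avoid the root edge is $2W$.
The equations and the closed formula for bridgeless maps in \cite[Section 4.2]{NRR} state that
$$
	W\big(z(1+D)(1+2D)^2\big)=D,\qquad\hbox{where }\ 1+2D=L(2z).
$$
By \eqref{eq:tutte}, this is equivalent to
$$
	W(\zeta(V))=\tfrac12(V-V^2-V^3),\qquad \zeta(V)=\tfrac14V(1-V)^2(2+V-V^2-V^3).
$$
Differentiating,
$$
	4\zeta'(V)=(1-3V)(1-V)(2+2V-V^2-2V^3),\qquad W'(\zeta(V))=\frac{2(1+V)}{(1-V)(2+2V-V^2-2V^3)}.
$$
The last expression has non-zero derivative at $V=1/3$.
So the first positive singularity of $W$ is $\tau_*=\zeta(1/3)=59/729$, where $W'$ has a square-root singularity.
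By Pringsheim's theorem, $\tau_*$ is the radius of convergence.
The other critical values of $\zeta$ are $0$, a real number close to $0.002$, and two numbers of modulus close to $0.70$.
Hence $\tau_*$ is the only singularity on the circle of convergence, and
$$
	[z^k]W\sim c\,k^{-5/2}\tau_*^{-k},\qquad W(\tau_*)=5/54,\qquad\tau_*W'(\tau_*)=236/1809<1/7 .
$$

For $i=0,1$, let $E_i(x)=\sum Z_i(N)x^{|N|}$, summed over 2-poles, and put $z_*=x^2E_1E_0^2$.
We now take as frames the maps counted by $W$ and $2W$, with their matchings.
A frame with $2k$ vertices has order $k$, with $k$ matched slots and $2k$ unmatched slots; the slot of the root edge holds the 2-pole that follows in series.
Accordingly, $\ord$ now refers to these frames.
The descriptions in (D2) have total weight $W(z_*)-x^2E_1$ for $i=1$, and $2W(z_*)-2x^2E_0$ for $i=0$.
As in \eqref{eq:sandwich}, $E_i-1$ lies between half of this weight and all of it.

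Let $\rho_*$ be the smaller of the radii of convergence of $E_0$ and $E_1$.
Then $z_*(\rho_*)\le\tau_*$.
We apply Lemma \ref{le:frames} to the two laws proportional to $Z_i(N)\rho_*^{|N|}$.
The matrix $M$ is at most $\frac17\left(\begin{smallmatrix}1&2\\2&4\end{smallmatrix}\right)$, which has spectral radius $5/7$.
So the lemma applies, and as before $z_*(\rho_*)=\tau_*$.

The proof of Lemma \ref{le:giant} now goes through with weight $\pmt(G)$ and with 3-connected components in place of irreducible ones.
Cutting an edge of $G$ gives a 2-pole with $Z_0+Z_1=\pmt(G)$, so graphs without a large component are negligible.
A block consists of two vertices, one 2-pole from the law for $i=1$, and two from the law for $i=0$.
For a fixed matching of the component the decorations are independent, so the bound on automorphisms is unchanged.
In \eqref{eq:pairs}, the factor $I_k(4/27)^k$ becomes $3\tau_*^k[z^k]W$.
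Thus the sum of $\pmt(G)$ over unlabelled graphs with $2n$ vertices is asymptotic to $c\,n^{-7/2}\rho_*^{-2n}$, and
$$
	\ex(X_n^u)\sim b_u\gamma_u^{2n},\qquad\gamma_u=\rho/\rho_* .
$$

It remains to bound the two radii.
By Burnside's lemma, $2(E-1)$ is the weight of all descriptions plus the weight of those fixed by reflection.
Put $y=\rho^2$, and recall that $y\le\tau$ and $E=E(\rho)\le9/8$.
A non-trivial 2-pole has at least four vertices.
So the fixed descriptions based on the triple edge have weight
$$
	yE\cdot(E(\rho^2)-1)\le y^3E(E-1)<0.00017.
$$
Two of the three rooted prisms are mirror images of each other, so the other fixed descriptions have weight at most $T(\tau)-\tau-2\tau^3$.
It follows that
$$
	E\cdot(1+y/2)\le 1+\tfrac1{16}+\tfrac12\big(\tfrac18-\tau-2\tau^3+0.00017\big)<1.0712 .
$$
Since $yE^3=\tau$, we get $1.0712^3\,y/(1+y/2)^3>\tau$, which forces $y>0.0992$.

Now put $y=\rho_*^2$, so that $y\le\tau_*$.
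The tetrahedron with trivial slots is fixed by reflection, so
$$
	E_1\cdot(1+y/2)\ge\tfrac{113}{108}+\tfrac12y^2,\qquad E_0\cdot(1+y)\ge\tfrac{59}{54}+y^2 .
$$
Since $yE_1E_0^2=\tau_*$, we get
$$
	\frac{y\,(113/108+y^2/2)(59/54+y^2)^2}{(1+y/2)(1+y)^2}\le\frac{59}{729}<0.081 .
$$
The left side is increasing on $[0,0.1]$ and exceeds $0.081$ at $y=0.0771$.
Hence $\gamma_u^2>0.0992/0.0771>1.134^2$.
\qed

%----------------------------------------------------
\section{Concluding remarks}
%----------------------------------------------------

In the labelled model the left inequality in \eqref{eq:sandwich} is an equality, and \eqref{eq:critical} becomes
$$
	54\rho^6+324\rho^4-4265\rho^2+432=0.
$$
The labelled version of the proof of Theorem \ref{th:mean} gives in the same way
$$
	216\rho_*^6+864\rho_*^4-5587\rho_*^2+432=0.
$$
These are the two equations that define $\gamma$ in \cite{NRR}.

Our proof does not give the values of $\mu$ and $\sigma$.
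By \eqref{eq:mu}, finding $\mu$ involves the free energy $\mu_0$ of a dimer model with random weights on a random map, and we know no closed form for it.
We have also shown that $\ex(X_n^2)/\ex(X_n)^2$ tends to infinity, but its rate of growth remains open.

\end{document}
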